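\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\def\cA{{\cal A}} \def\cB{{\cal B}} \def\cF{{\cal F}} \def\cI{{\cal I}}
\def\cJ{{\cal J}} \def\cK{{\cal K}} \def\cR{{\cal R}} \def\cU{{\cal U}}
\def\cX{{\cal X}} \def\cY{{\cal Y}}
\def\fd{{\mathfrak d}} \def\fg{{\mathfrak g}} \def\fr{{\mathfrak r}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\proofof}{\noindent\textbf{Proof:} }
\newcommand{\finproof}{{\hfill \rule{5pt}{5pt}}\medskip}

\begin{document}

\begin{center}
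{\Large \textsf{$R$-matrix presentation and uniqueness of the Yangian\\[2mm]
for all simple Lie superalgebras with an even invariant form}}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an RTT presentation of the Yangian $Y(\fg)$, built on a single
formula for the $R$-matrix, for every finite dimensional simple Lie
superalgebra $\fg$ with an even non-degenerate invariant form. This
includes $D(2,1;\alpha)$, $G(3)$, $F(4)$ and the Hamiltonian series
$H(2k)$. We prove that $Y(\fg)$ is the only homogeneous quantisation of
$\fg[u]$, that it has a universal $R$-matrix, and that every non-trivial
finite dimensional representation yields an RTT presentation of it.
\end{abstract}

\noindent MSC number: 17B37, 81R50

\section{Introduction}

Drinfel'd introduced the Yangian of a simple Lie algebra $\fg$ as a
homogeneous quantisation of the Lie bialgebra $\fg[u]$ \cite{Dri85}. He
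stated that this quantisation is unique, that it has a universal
$R$-matrix, and that it is the quotient, by central elements, of an
algebra of Faddeev--Reshetikhin--Takhtajan type \cite{FRT}. Proofs of
these three statements can be found in \cite{GWX}, \cite{GTLW} and
\cite{Wen} respectively. The same questions make sense for any simple Lie
superalgebra with an even non-degenerate invariant form.

For superalgebras the RTT formalism has been developed one series at a
time. Type $A$ is treated in \cite{Naz,Gow}. Arnaudon, Avan, Cramp\'e,
Frappat and Ragoucy \cite{AACFR} showed that, for $\fg=so(M)$, $sp(N)$ and
$osp(M|N)$, the relations
\begin{equation}
  R_{12}(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u-v),\qquad
  T^t(u-\kappa)T(u)=1
  \label{eq:intro}
\end{equation}
define a homogeneous quantisation of $\fg[u]$, where $R$ acts in the
vector representation. The Poincar\'e--Birkhoff--Witt (PBW) property and
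the Drinfel'd presentations of these algebras are studied in
\cite{AMR,Mol,FT}. Among the exceptional superalgebras, Lin and Zhang
\cite{LZ} constructed a Yangian of $D(2,1;\alpha)$ in a Drinfel'd
presentation, and Dahiya and Mukhin \cite{DM} computed $R$-matrices,
including rational ones for $F(4)$ and $G(3)$. We know of no RTT
presentation for the exceptional or Hamiltonian superalgebras, and of no
uniqueness theorem beyond Lie algebras. The proof in \cite{GWX} uses
Whitehead's lemma, which fails for superalgebras.

Here we remove the restriction on the type of $\fg$ from the theorem of
\cite{AACFR}, and we prove all three statements of Drinfel'd for every
simple Lie superalgebra with an even non-degenerate invariant form. The
relations (\ref{eq:intro}) keep their shape, with an explicit $R$-matrix
acting on $\fg\oplus\CC$ or on $\fg$. They present the Yangian as they
stand, unless $\fg$ is $psl(n|n)$ or $H(2k)$. In these two series we
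divide further by central elements. We characterise those elements but do
not give a closed formula for them, and for these two series alone the
existence proof uses the Etingof--Kazhdan theorem.

Several ingredients have known antecedents. For Lie algebras the module
$\fg\oplus\CC$ is due to Drinfel'd \cite{Dri85} and its $R$-matrix to
Chari and Pressley \cite{CP}; see \cite{Wes} for uniform formulas. We use
Vogel's cubic identity \cite{Vog,IP}, of which we give a proof. Our
treatment of the leading terms of (\ref{eq:intro}) follows
\cite{AMR,Wen}, and the realisation of a Yangian by operators on all
tensor powers of a module follows \cite{MO}. As in \cite{GWX}, the
uniqueness proof rests on Cartier's theorem and on the fact that relations
of lowest degree are primitive. Complete reducibility is replaced by
arguments on the top component of a grading of $\fg$.

Section \ref{sect:general} constructs the $R$-matrix and proves the
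Yang--Baxter equation. Section \ref{sect:yangians} contains the RTT
presentation and the uniqueness theorem, which are collected in Theorem
\ref{thm:main}. Section \ref{sect:universal} deals with the universal
$R$-matrix and with arbitrary representations.

\section{General setting\label{sect:general}}

Tensor products, commutators, transposes, $S^2$ and $\Lambda^2$ are
graded. We write formulas for even arguments. Their general form follows
from the sign rule, that is, by extending scalars to a Grassmann algebra.

Throughout, $\fg$ is a finite dimensional complex simple Lie superalgebra
with an even non-degenerate supersymmetric invariant form $(\,,)$. By
Kac's classification \cite{Kac,Sch}, it is either \emph{basic}, that is, a
simple Lie algebra or one of
\[
sl(m|n)\ (m\ne n),\quad psl(n|n)\ (n\ge2),\quad osp(M|2n),\quad
D(2,1;\alpha),\quad G(3),\quad F(4),
\]
or it is a Hamiltonian superalgebra $H(2k)$ with $k\ge3$.

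Let $\omega=\sum x_a\otimes x^a$ be the Casimir tensor, and let $4\kappa$
be the eigenvalue of $\sum x_ax^a$ on $\fg$. We write $\Omega$ for the
action of $\omega$ on a product of two modules, and $W=\Omega/2$. A star
denotes the adjoint for the form, and a subscript $i$ denotes the action
in the $i$-th factor. Let $b:\fg\otimes\fg\to\fg$ be the bracket and put
$K=\omega\omega^*$, so that $K(x\otimes y)=(x,y)\omega$. Invariance and
the Jacobi identity give
\begin{gather}
  b^*y=\sum[x_a,y]\otimes x^a,\quad
  \Omega(x\otimes y)=-x_1y_1\omega,\quad
  (\Omega(x\otimes y),x'\otimes y')=([x,x'],[y,y']),\label{eq:id1}\\
  W\omega=-2\kappa\,\omega,\qquad Wb^*=-\kappa\, b^*,\qquad
  W=\tfrac14b^*b\ \text{ on }\Lambda^2\fg.\label{eq:id2}
\end{gather}

We now choose an element $h$ in an even semisimple subalgebra of $\fg$,
and denote by $M^j$ its eigenspaces in a finite dimensional module $M$. In
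both cases below the largest eigenvalue $N$ on $\fg$ is simple, and
\begin{equation}
  \fg^N=\CC e,\qquad \fg^0=\CC h+\fg^\natural .\label{eq:top}
\end{equation}
Since $\fg$ is simple, it follows that $\fg=U(\fg^{<0})e$ and
$\End_\fg\fg=\CC$.

\medskip\noindent\emph{Basic case.} There is an even $sl(2)$-triple
$e,h,f$ with
$\fg=\CC f\oplus\fg^{-1}\oplus\fg^0\oplus\fg^1\oplus\CC e$ \cite{KW}. One
takes a long root for a Lie algebra, $\epsilon_1-\epsilon_2$ in type $A$,
$2\delta_1$ for $osp(M|2n)$, and an $sl(2)$ summand of the even part in
the exceptional cases. Let $\fg^\natural$ be the centraliser of the
triple; it is the orthogonal of $h$ in $\fg^0$. For $v,w\in\fg^1$ put
$[v,w]=\langle v,w\rangle e$ and $D(v,w)=[[f,v],w]$. The skew form
$\langle\,,\rangle$ is non-degenerate, $[[f,v],e]=-v$, and
\begin{gather}
  (y,D(v,w))=(e,f)\,\langle[y,w],v\rangle\qquad(y\in\fg^0),\label{eq:D1}\\
  [D(v,w),w']-[D(v,w'),w]=-\langle w,w'\rangle v.\label{eq:D2}
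\end{gather}
Moreover $D(v,w)-D(w,v)=-\langle v,w\rangle h$, and
$\fg^0=\CC h+[\fg^{-1},\fg^1]$ by simplicity. Hence
\begin{equation}
  \text{the elements } v\circ w=D(v,w)+D(w,v)\text{ span }\fg^\natural .
  \label{eq:span}
\end{equation}

\noindent\emph{Hamiltonian case.} Equip the Grassmann algebra on
$\theta_1,\dots,\theta_k,\eta_1,\dots,\eta_k$ with the Poisson bracket
$\{\theta_i,\eta_j\}=\delta_{ij}$ and the Berezin integral $\int$. Then
$H(2k)=(\ker\int)/\CC$, with $(x,y)=\int xy$. Put $h_i=\theta_i\eta_i$ and
$h=\sum c_ih_i$, where the $c_i>0$ are rationally independent. The
eigenvalues of $h$ on $\fg$ have the form $\sum a_ic_i$ with
$a_i\in\{0,\pm1\}$, and $e=\theta_1\cdots\theta_k$. Call an eigenvalue $j$
\emph{mixed} if both signs occur among its $a_i$. Then neither $N+j$ nor
$N-j$ is an eigenvalue. Let $\fg^\natural$ be the sum of the spaces
$[\fg^j,\fg^{-j}]$ with $j$ mixed.

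The space $\fg^0$ is spanned by the $h_S=\prod_{i\in S}h_i$ with
$0<|S|<k$. For distinct indices outside $S$,
\[
\{h_S\theta_i\eta_j,\theta_j\eta_i\}=h_S(h_i-h_j),\qquad
\{h_S\theta_i\theta_j\eta_l,\eta_i\eta_j\theta_l\}
=h_S(\pm h_ih_j\pm h_ih_l\pm h_jh_l).
\]
The first formula shows that $h_S$ modulo $\fg^\natural$ depends only on
$|S|$. The second shows that it vanishes for $|S|\ge2$, because a sum of
three signs is not zero. This proves (\ref{eq:top}).

\begin{lemma}\label{lem:top}
Let $\phi:\fg\otimes\fg\to M$ be a surjection of $\fg$-modules, and
suppose that every eigenvalue of $h$ on $M$ occurs in $\fg$. Then
$M^N=\phi(e,\fg^0)$. If $\phi$ is skew-symmetric, or if $\fg=H(2k)$, then
$\phi(e,\fg^\natural)=0$, so that $M^N=\CC\,\phi(e,h)$.
\end{lemma}
\proofof From $\fg=U(\fg^{<0})e$ we get
$\fg\otimes\fg=e\otimes\fg+\fg^{<0}(\fg\otimes\fg)$. As $\fg^{<0}M$ has no
component of degree $N$, the first claim follows. In the basic case
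$\phi(e,w)=0$ for $w\in\fg^1$. Applying $[f,v]$ gives
$\phi(v,w)=\phi(e,D(v,w))$, so $\phi(e,v\circ w)=0$ if $\phi$ is skew, and
(\ref{eq:span}) applies. For $H(2k)$ take $x\in\fg^j$ and $y\in\fg^{-j}$
with $j$ mixed. Then $[x,e]=0$ and $\phi(e,y)=0$, whence
$\phi(e,[x,y])=0$. \finproof

\begin{proposition}[Vogel's identity]\label{prop:vogel}
There is a polynomial $p(u)=u^3+\kappa u^2+p_1u+p_0$ such that
$p(W)=p_0K$ on $S^2\fg$.
\end{proposition}
\proofof Suppose first that $\fg$ is basic.

\emph{Step 1. Every even invariant symmetric form $B$ on $\Lambda^2\fg$ is
a linear combination of $(\xi,\xi')$ and $(b\xi,b\xi')$.} Write
$B(\xi,\xi')=(Z\xi,\xi')$. Since $(\Lambda^2\fg)^3=e\wedge\fg^1$, we have
$Z(e\wedge v)=e\wedge\zeta v$, where $\zeta$ commutes with $\fg^0$. The
pairing of $e\wedge v$ with $f^3(e\wedge w)=-6f\wedge[f,w]$ is a non-zero
multiple of $\langle v,w\rangle$, so $\zeta$ is self-adjoint for
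$\langle\,,\rangle$. By (\ref{eq:D1}), $D(\zeta v,w)=D(v,\zeta w)$. The
left hand side $\Sigma(v,w,w')$ of (\ref{eq:D2}) therefore satisfies
\[
\Sigma(v,\zeta w,w')+\Sigma(v,w,\zeta w')
=\Sigma(\zeta v,w,w')+\zeta\Sigma(v,w,w').
\]
This reads $\langle\zeta w,w'\rangle v=\langle w,w'\rangle\zeta v$, so
$\zeta$ is a scalar.

After subtracting a multiple of $(\xi,\xi')$, the form $B$ descends to the
quotient $M$ of $\Lambda^2\fg$ by the submodule generated by
$e\wedge\fg^1$. The eigenvalues of $h$ on $M$ lie in $[-2,2]$, so
$\dim M^{\pm2}\le1$ by Lemma \ref{lem:top}. The module $\fg\otimes\fg$ is
generated by $e\otimes f$, because $\fg^{<0}$ kills $f$ and
$\fg=U(\fg^{<0})e$. As $2e\wedge f=f(e\wedge h)$, the module $M$ is
generated by $M^2$. An invariant form on $M$ is thus determined by its
restriction to $M^2\times M^{-2}$, and is a multiple of $(b\xi,b\xi')$.

\emph{Step 2. The operators $W$, $1-K$ and $W^3+\kappa W^2$ satisfy
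$(Z(x\otimes x),x\otimes x)=0$.} This is clear for the first two. Let
$\sigma=\sum x_a\otimes x_b\otimes[x^a,x^b]$, a totally skew invariant
tensor. By (\ref{eq:id1}),
\[
(\Omega^2(x\otimes x),x\otimes x)=\str(\ad x)^4,\qquad
(\Omega^3(x\otimes x),x\otimes x)=(x_1^2x_2^2\sigma,\sigma).
\]
Since $(x_1+x_2+x_3)\sigma=0$, we have
$\sum_ix_i^4\sigma=2\sum_{i<j}x_i^2x_j^2\sigma$. By symmetry,
$(x_1^2x_2^2\sigma,\sigma)=\frac12(x_1^4\sigma,\sigma)
=-2\kappa\str(\ad x)^4$, as required.

\emph{Step 3.} View an even self-adjoint $\fg$-endomorphism $Z$ of
$S^2\fg$ as a four-linear form, and put
\[
\widetilde Z(x\wedge y,x'\wedge y')=Z(x,x';y,y')-Z(x,y';y,x').
\]
This is an invariant symmetric form on $\Lambda^2\fg$. For $Z=1-K$ and
$Z=W$ it is a non-zero multiple of $(\xi,\xi')$ and of $(b\xi,b\xi')$
respectively. By Step 1 we can choose $p_0,p_1$ so that
$Z=W^3+\kappa W^2+p_1W+p_0(1-K)$ has $\widetilde Z=0$. Then $Z$ is totally
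symmetric, and it vanishes by Step 2.

For $H(2k)$, deform the Grassmann algebra to the Clifford algebra with
$\theta_i\eta_j+\eta_j\theta_i=\varepsilon\delta_{ij}$, identified with it
by antisymmetrisation. The bracket $\varepsilon^{-1}[x,y]$ is polynomial
in $\varepsilon$, and the form $\int xy$ does not depend on $\varepsilon$.
On $(\ker\int)/\CC$ we obtain $psl(2^{k-1}|2^{k-1})$ for
$\varepsilon\ne0$, and $H(2k)$ for $\varepsilon=0$. The operators
$W^3+\kappa W^2$, $W$ and $1-K$ are linearly dependent for
$\varepsilon\ne0$, hence also for $\varepsilon=0$. There the last two are
independent, since the associated forms $\widetilde Z$ are. \finproof

\noindent\textbf{Remark:} The roots of $-p(-u/2)$ are Vogel's parameters.
Up to the scale of the form, they are $(-2,2,m-n)$ for $sl(m|n)$ and
$psl(n|n)$, $(-2,4,M-2n-4)$ for $osp(M|2n)$, $(1,\alpha,-1-\alpha)$ for
$D(2,1;\alpha)$, $(-3,2,4)$ for $G(3)$, $(-2,2,3)$ for $F(4)$, and
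$(0,0,0)$ for $H(2k)$. The proofs below do not use these values. For
$sl(2)$ the polynomial $p$ is not unique, and any choice will do.

\medskip
Fix $\lambda$ with $2\lambda^2=-p_0$. Extend the form to
$\fg\oplus\CC v_0$, with $v_0$ even, $\fg$-invariant, orthogonal to $\fg$
and of norm $1$. For $x,y\in\fg$ put
\[
J(x)v_0=\lambda x,\qquad J(x)y=-\lambda(x,y)v_0,\qquad
y^\pm=y\otimes v_0\pm v_0\otimes y,\qquad o=v_0\otimes v_0 .
\]
The operators $x$ and $J(x)$ are skew, and $[x,J(y)]=J([x,y])$.

\begin{definition}
Let $V=\fg\oplus\CC v_0$ if $p_0\ne0$, and $V=\fg$ if $p_0=0$. Let $W_+$
equal $W$ on $S^2\fg$ and zero on its orthogonal complement. Put
$\beta y=u\,b^*y+2\lambda y^+$ for $y\in\fg$, and
$\gamma=u\,\omega-(u+2\kappa)o$. The $R$-matrix on $V\otimes V$ is
\begin{equation}
  R(u)=1+\frac{2W_+}{u-W_+}+\frac{\beta\beta^*}{2p(u)}
  -\frac{p_0\,\gamma\gamma^*}{p(u)(u+\kappa)(u+2\kappa)}\;.
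  \label{eq:R}
\end{equation}
\end{definition}
It is even and self-adjoint, and it commutes with $\fg$. We denote by $t$
the transposition of $\End V$ defined by the form.

\begin{proposition}\label{prop:inter}
For $x\in\fg$, put $X=\frac12(x_1-x_2)$ and
$L_\pm(u)=uX+J(x)_1+J(x)_2\pm[W,X]$. Then $R(u)L_-(u)=L_+(u)R(u)$.
\end{proposition}
\proofof We may work on $\fg\oplus\CC v_0$ even if $p_0=0$. Its tensor
square is the orthogonal sum of $V^+=S^2\fg\oplus\CC o\oplus\{y^-\}$ and
$V^-=\Lambda^2\fg\oplus\{y^+\}$. These spaces are preserved by $R$ and
exchanged by $L_\pm$. Since $L_\pm^*=-L_\mp$, the operator $RL_--L_+R$ is
self-adjoint. It therefore suffices to show that it kills $V^-$.

For $y\in\fg$ put $s=x\otimes y+y\otimes x$ and $c=(x,y)$, and let
$\Gamma=(u-W)^{-1}$. By (\ref{eq:id1}) we have $Xb^*y=Ws$, and then
\[
L_\pm y^+=\tfrac u2[x,y]^-+\lambda s-2\lambda c\,o,\qquad
L_+b^*y=(u+W+\kappa)Ws-\lambda[x,y]^- .
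\]
Hence $L_+\beta y=\big(uW(u+W+\kappa)-p_0\big)s+2p_0c\,o$. The product of
the operator in brackets with $u-W$ is $p(u)W-u\,p(W)$. Proposition
\ref{prop:vogel} now gives
\begin{equation}
  L_+\beta y=p(u)\,\Gamma Ws-\frac{2p_0c}{u+2\kappa}\,\gamma .
  \label{eq:Lbeta}
\end{equation}

Let $\xi\in\Lambda^2\fg$ and $y=b\xi$. Then
$R\xi=\xi+\frac{u}{2p(u)}\beta y$, and
$L_\pm\xi=(u\pm W)X\xi\mp\frac14Ws+\nu^-$ for some $\nu\in\fg$ independent
of the sign. From $\omega^*X\xi=c$ we get
$\gamma^*L_-\xi=u(u+\kappa)c$. Therefore
\[
RL_-\xi=L_+\xi+\frac u2\,\Gamma Ws-\frac{p_0uc}{p(u)(u+2\kappa)}\,\gamma ,
\]
which equals $L_+R\xi$ by (\ref{eq:Lbeta}). Similarly
$Ry^+=y^++\frac{2\lambda}{p(u)}\beta y$ and
$\gamma^*L_-y^+=4\lambda(u+\kappa)c$, so that
\[
RL_-y^+=L_+y^++2\lambda\,\Gamma Ws
-\frac{4\lambda p_0c}{p(u)(u+2\kappa)}\,\gamma=L_+Ry^+ .
\]
\finproof

On $V^{\otimes n}$, with variables $z_1,\dots,z_n$ and $\hbar$, consider
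the operators
\begin{equation}
  x^{(n)}=\sum_ix_i,\qquad
  J^{(n)}(x)=\sum_i\big(z_ix_i+\hbar J(x)_i\big)
  +\frac\hbar2\sum_{i<j}[\Omega_{ij},x_i].
  \label{eq:Jn}
\end{equation}
They depend on the order of the factors. Take $\hbar=1$, and consider an
order in which $j$ comes just before $i$. By Proposition \ref{prop:inter},
$R_{ij}(z_i-z_j)$ intertwines the operators for this order with those for
the order in which $i$ and $j$ are exchanged.

\begin{lemma}\label{lem:rigid}
An even rational function $Z(z_1,\dots,z_n)$ with values in
$\End V^{\otimes n}$, which commutes with the operators (\ref{eq:Jn}) at
$\hbar=1$, is scalar.
\end{lemma}
\proofof Subtract a scalar function so that a given diagonal entry of $Z$
vanishes, and suppose $Z\ne0$. Replace $z_i$ by $z_i/\hbar$ and multiply
by a power of $\hbar$. We get a series $Z_0+\hbar Z_1+\cdots$ over
$\KK=\CC(z_1,\dots,z_n)$, with $Z_0\ne0$, which commutes with
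(\ref{eq:Jn}).

The operator $Z_0$ commutes with $\sum x_i$ and $\sum z_ix_i$. As $\fg$ is
perfect, it commutes with $\sum q(z_i)x_i$ for all $q\in\KK[u]$, hence
with each $x_i$ and each $\Omega_{ij}$. Modulo $\hbar^2$, the series
therefore commutes with the images of $\fg$ and $\fg u$ in the
representation
\[
x\,q(u)\mapsto\sum_i\big(q(z_i)x_i+\hbar\,q'(z_i)J(x)_i\big)
\]
of $\fg\otimes\KK[u]$, and so with the whole image. Choosing $q(z_j)=0$
and $q'(z_j)=\delta_{ij}$, we see that $Z_0$ commutes with each $J(x)_i$.
The commutant of $\fg$ and $J(\fg)$ on $V$ is $\CC$, so $Z_0$ is scalar.
As it has a zero diagonal entry, this is a contradiction. \finproof

\begin{theorem}\label{thm:YBE}
The matrix (\ref{eq:R}) satisfies the super Yang--Baxter equation
\begin{equation}
  R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u).
  \label{eq:YBE}
\end{equation}
There is a unique series $\varphi(u)\in1+u^{-1}\CC[[u^{-1}]]$ such that
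$\bar R=\varphi R$ obeys
\begin{equation}
  \bar R^{t_1}(u-\kappa)\,\bar R(u)=1\qquad\text{(crossing).}
  \label{eq:cross}
\end{equation}
Moreover $\bar R_{21}(-u)\bar R_{12}(u)=1$ (unitarity), and
\begin{equation}
  \bar R(u)=1+\frac\Omega u+\frac1{u^2}\Big(\frac{\Omega^2}2
  +\sum\big(x_a\otimes J(x^a)-J(x_a)\otimes x^a\big)\Big)+O(u^{-3}).
  \label{eq:exp}
\end{equation}
\end{theorem}
\proofof Put $u=z_1-z_2$ and $v=z_2-z_3$. Both sides of (\ref{eq:YBE})
intertwine the order $321$ with the order $123$, so their ratio is scalar
by Lemma \ref{lem:rigid}. The two sides have the same ordinary determinant
and tend to $1$ at infinity. The ratio is therefore $1$.

Put $Q=[\Omega,x_1]$ and $S=R^{t_1}(u)$. Proposition \ref{prop:inter} says
that $[R,ux_1+J(x)_1+J(x)_2]=\frac12(RQ+QR)$. We have
\[
(RQ+QR)^{t_1}=-\sum\big([x_a,x]_1\,S\,x^a_2+x^a_2\,S\,[x_a,x]_1\big)
=-(QS+SQ)+2\kappa[x_1,S].
\]
The second equality uses $[x_2^a,S]=-[x_1^a,S]$, the invariance of
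$\omega$, and
\begin{equation}
  \sum x^a[x_a,x]=2\kappa x=-\sum[x_a,x]x^a. \label{eq:2kappa}
\end{equation}
Transposing in the first space thus gives $SL_+(u+\kappa)=L_-(u+\kappa)S$.
Hence $R^{t_1}(u-\kappa)R(u)$ commutes with $L_-(u)$, and is a scalar
$g(u)$ by Lemma \ref{lem:rigid}. The equation
$\varphi(u-\kappa)\varphi(u)g(u)=1$ determines $\varphi$ recursively.

Expanding (\ref{eq:R}) with the help of (\ref{eq:id2}) gives
(\ref{eq:exp}) for $R$. Since $(\Omega^2)^{t_1}=\Omega^2+2\kappa\Omega$,
it follows that $g$, and hence $\varphi$, is $1+O(u^{-3})$.

Finally, $R'(u)=\bar R_{21}(-u)^{-1}$ is a scalar multiple of $\bar R(u)$
by Lemma \ref{lem:rigid}. From (\ref{eq:cross}) and $R^{t_1t_2}=R$ we get
$R'(u)=\bar R_{21}^{t_1}(-u-\kappa)$. So $R'$ satisfies (\ref{eq:cross}),
and $R'=\bar R$. \finproof

\section{Yangians\label{sect:yangians}}

Let $R(u)=1+O(u^{-1})$ be, for the moment, any even series with values in
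$\End(V\otimes V)$, where $V$ is any finite dimensional superspace. The
superalgebra $\cU(R)$ is generated by the entries of an even matrix
$T(u)=1+\sum_{r\ge1}T_{(r)}u^{-r}$, subject to
\begin{equation}
  R_{12}(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R_{12}(u-v),
  \label{eq:RTT}
\end{equation}
with $R(u-v)$ expanded in powers of $u^{-1}$. It is a bialgebra for
$\Delta T(u)=T(u)\,\dot\otimes\,T(u)$. Giving $T_{(r)}$ the weight $r$
shows that it is connected as a coalgebra. So $\cU(R)$ and all its
quotient bialgebras are Hopf superalgebras.

\begin{proposition}\label{prop:central}
Let $\cA$ be a quotient bialgebra of $\cU(R)$, and $\Phi:\cA\to\cB$ a
surjection of Hopf superalgebras. Suppose that
$T_0(u)\mapsto R_{01}(u-z)$ defines a homomorphism
$\varpi:\cA\to(\End V)[z]$ which vanishes on $\ker\Phi$. Then $\ker\Phi$
is generated by central elements.
\end{proposition}
\proofof Let $\cK=\{a\in\cA:(\Phi\otimes1)\Delta a=1\otimes a\}$. By
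Masuoka's theorem \cite[Theorem 1.3]{Mas}, the kernel of a Hopf surjection
from a pointed Hopf algebra is generated, as a left ideal, by the
coinvariants of counit zero. Applied to the bosonisation of $\cA$, this
shows that $\ker\Phi$ is generated by $\cK\cap\ker\epsilon$.

Relation (\ref{eq:RTT}) states that
\[
(\varpi\otimes1)\Delta(a)\;T(z)=T(z)\;(\varpi\otimes1)\Delta^{op}(a)
\]
for the generators $a$ of $\cA$, and so this holds for all $a$. If
$a\in\cK$, the left hand side is $a\,T(z)$. Then
$T(z)^{-1}aT(z)=a+O(z^{-1})$ is a polynomial in $z$, so it equals $a$.
Thus $a$ is central. \finproof

We return to the $R$-matrix (\ref{eq:R}). Let $\cI$ be the ideal of
$\cU(R)=\cU(\bar R)$ given by
\begin{equation}
  T^t(u-\kappa)\,T(u)=1. \label{eq:orth}
\end{equation}
It is a coideal, and we put $\cX=\cU(R)/\cI$. By Theorem \ref{thm:YBE},
there are homomorphisms
\[
\pi_n:\cX\to(\End V^{\otimes n})[z_1,\dots,z_n],\qquad
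T_0(u)\mapsto\bar R_{01}(u-z_1)\cdots\bar R_{0n}(u-z_n)\qquad(n\ge0).
\]
They satisfy $\pi_{n+m}=(\pi_n\otimes\pi_m)\Delta$, so their common kernel
$\cJ$ is a coideal. We put $\cY=\cX/\cJ$. We filter $\cX$ and $\cY$ by
$\deg T_{(r+1)}=r$, and denote by $t_r$ the class of $T_{(r+1)}$ in
$\End V\otimes\gr_r\cX$.

\begin{definition}
The Lie superbialgebra $\fg[u]$ has the cobracket
\[
\delta(xu^r)=b^*x\;\frac{u^r-v^r}{u-v}\ \in(\fg\otimes\fg)[u,v].
\]
A homogeneous quantisation of it is a non-negatively graded Hopf
superalgebra $A$, free over $\CC[\hbar]$ with $\deg\hbar=1$, such that
$A/\hbar A=U(\fg[u])$ as graded Hopf superalgebras and
$\hbar^{-1}(\Delta-\Delta^{op})$ induces $\delta$. We use the same term
for a filtered Hopf superalgebra whose Rees algebra has these properties.
\end{definition}
Rescaling the form rescales $\delta$, so this covers the normalisations of
\cite{Dri85,AACFR}. We shall use the evaluation maps
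\begin{equation}
  U(\fg[u])\to(\End V^{\otimes n})[z_1,\dots,z_n],\qquad
  xu^r\mapsto\sum_iz_i^rx_i .\label{eq:ev}
\end{equation}
They are jointly injective, since their common kernel is a coideal which
contains no non-zero primitive element.

Let $\fd$ be the space of $F\in\End V$ with $F^t=-F$ and
$[\Omega,F_1+F_2]=0$. Such an $F$ normalises $\fg\subset\End V$. The space
$\End_\fg V$ is spanned by self-adjoint projections, so it contains no
non-zero skew element. Hence
$\fg\subset\fd\subset\operatorname{Der}\fg$. All derivations of $\fg$ are
inner unless $\fg$ is $psl(n|n)$ or $H(2k)$
\cite[Proposition 5.1.2]{Kac}. Outside these two series, therefore,
$\fd=\fg$.

\begin{proposition}\label{prop:gr}
We have $t_r\in\fd\otimes\gr_r\cX$ and
\begin{equation}
  [(t_r)_1,(t_s)_2]=[(t_{r+s})_2,\Omega].\label{eq:gr}
\end{equation}
The maps $\pi_n$ identify $\cY$ with the algebra generated by the families
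$(x^{(n)})_n$ and $(J^{(n)}(x))_n$ at $\hbar=1$, filtered by the number of
factors of the second kind.
\end{proposition}
\proofof Put $t(u)=\sum t_ru^{-r-1}$. The leading terms of (\ref{eq:orth})
and (\ref{eq:RTT}) are $t(u)^t=-t(u)$ and
\[
(u-v)\,[t(u)_1,t(v)_2]+[\Omega,t(u)_1+t(v)_2]=0.
\]
Setting $v=u$ shows that $t_r\in\fd\otimes\gr_r\cX$. Subtracting this
special case and dividing by $u-v$ gives (\ref{eq:gr}).

The map $F\mapsto[F_2,\Omega]$ is injective on $\fd$. So (\ref{eq:gr})
expresses the entries of $t_{r+1}$ as combinations of commutators of
entries of $t_r$ and $t_1$, and these last, with those of $t_0$, generate
$\gr\cX$ by induction on $r$. It remains to note that, by (\ref{eq:exp}),
\begin{align*}
\pi_n(T_{(1)})&=\sum x_a\otimes(x^a)^{(n)},\\
\pi_n\big(T_{(2)}-\tfrac12T_{(1)}^2\big)
&=\sum\big(x_a\otimes J^{(n)}(x^a)-J(x_a)\otimes(x^a)^{(n)}\big).
\end{align*}
\finproof

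\begin{theorem}\label{thm:flat}
If $\fg$ is neither $psl(n|n)$ nor $H(2k)$, then $\cJ=0$ and $\cX$ is a
homogeneous quantisation of $(\fg[u],\delta)$.
\end{theorem}
\proofof Since $\fd=\fg$, we can write $t_r=\sum x_a\otimes x^a[r]$, with
$x[r]$ linear in $x$. Relation (\ref{eq:gr}) becomes
$[x[r],y[s]]=[x,y][r+s]$. So $xu^r\mapsto x[r]$ defines a surjection
$U(\fg[u])\to\gr\cX$.

Filter the target of $\pi_n$ by the degree in the $z_i$. The leading term
of $\pi_n(T_{(r+1)})$ is $\sum z_i^r\Omega_{0i}$, so the composite of our
surjection with $\gr\pi_n$ is (\ref{eq:ev}). Hence $\gr\cX=U(\fg[u])$ and
$\cJ=0$. Finally,
\[
\Delta T_{(r+1)}=T_{(r+1)}\otimes1+1\otimes T_{(r+1)}
+\sum_{i+j=r-1}T_{(i+1)}\,\dot\otimes\,T_{(j+1)} .
\]
Thus $t_r$ is primitive, and $\Delta-\Delta^{op}$ sends it to
$\sum_{i+j=r-1}\sum[x_a,x_b]\otimes x^a[i]\otimes x^b[j]$. This is
$\sum x_a\otimes\delta(x^au^r)$. \finproof

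\begin{theorem}\label{thm:unique}
For every $\fg$, each homogeneous quantisation $A$ of $(\fg[u],\delta)$ is
isomorphic to the Rees algebra of $\cY$. Any two of them are related by an
isomorphism which is the identity modulo $\hbar$.
\end{theorem}
\proofof We write $\square a=a\otimes1+1\otimes a$, and $\bar a$ for the
class of $a$ modulo $\hbar$. Note that $A_0=U(\fg)$.

\emph{Step 1. Generators.} Consider the $\fg$-module
\[
E=\big\{a\in A_1:\ \bar a\in\fg u,\ \
\Delta a=\square a+\tfrac\hbar2\,\delta(\bar a)\big\}.
\]
If $a$ is any lift of $xu$, then
$\hbar^{-1}(\Delta a-\square a)-\frac12b^*x$ is a symmetric $2$-cocycle of
the coalgebra $U(\fg)\simeq S(\fg)$. By Cartier's theorem it is a
coboundary, so $a$ can be corrected to lie in $E$. We obtain an exact
sequence
\begin{equation}
  0\to\hbar\fg\to E\to\fg u\to0, \label{eq:ext}
\end{equation}
and we claim that it splits. Let $\tilde e\in E^N$ lift $eu$. It suffices
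to prove that $[\fg^\natural,\tilde e]=0$. Indeed, by (\ref{eq:top}) the
submodule generated by $\tilde e$ then has a one-dimensional component of
degree $N$, so it meets $\hbar\fg$ trivially. For $H(2k)$ the claim
follows at once, since $\fg^{\pm j}$ kills $E^N$ when $j$ is mixed.

Let $\fg$ be basic and $v\in\fg^1$. Then $\tilde v=-[[f,v],\tilde e]$ lies
in $E^1$ and lifts $vu$. Since $[e,v]=0$, we may define $a\in A_1$ and a
map $\chi:\fg\to\fg$ by
\[
\hbar a=[\tilde e,\tilde v],\qquad
\hbar\chi(x)=[[v,x],\tilde e]-[[e,x],\tilde v].
\]
With $\Xi=\sum\chi(x_a)\otimes x^a$, the coproducts of $\tilde e$ and
$\tilde v$ give
\[
\Delta a-\square a=\tfrac\hbar2\,(\Xi-\Xi_{21})+\tfrac\hbar4\,[b^*e,b^*v].
\]
So $\bar a$ is primitive and lies in $\fg u$. Its eigenvalue for $h$ is
$3$, hence $\bar a=0$. Then $a\in\hbar U(\fg)$ and $\Delta a$ is
symmetric. The last term above is symmetric too, so $\Xi=\Xi_{21}$; that
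is, $\chi$ is self-adjoint.

Now $\hbar\chi(f)=\tilde v-[h,\tilde v]=0$. For $w\in\fg^1$ the element
$\chi([f,w])\in\CC e$ is therefore orthogonal to $f$, and so vanishes. On
the other hand, using $[w,\tilde e]=0$,
\[
\hbar\chi([f,w])=[[v,[f,w]],\tilde e]+[w,[[f,v],\tilde e]]
=-[v\circ w,\tilde e].
\]
By (\ref{eq:span}) the claim follows.

Let $L$ be the semidirect product of $\fg$ with the free Lie superalgebra
on the module $\fg u$. Make $\cF=U(L)[\hbar]$ a graded bialgebra, with
$\fg$ primitive and $\Delta(xu)=\square(xu)+\frac\hbar2b^*x$. A splitting
of (\ref{eq:ext}) gives a surjection of bialgebras $\cF\to A$. Let $I$ be
its kernel. Since $A$ is free over $\CC[\hbar]$, the space $I/\hbar I$ is
the ideal of $U(L)$ generated by $\fr=\ker(L\to\fg[u])$. Note that
$\fr_0=\fr_1=0$.

\emph{Step 2. Relations.} The operators (\ref{eq:Jn}) define
representations $\rho_n$ of $\cF$, with
$\rho_{n+m}=(\rho_n\otimes\rho_m)\Delta$. We prove that $\rho_1(I_d)=0$ by
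induction on $d$; we may take $d\ge2$. Let $I'$ be the ideal generated by
the $I_j$ with $j<d$, so that $\rho_1(I')=0$.

Each $r\in\fr_d$ has a lift $\tilde r\in I_d$, unique modulo
$\hbar I_{d-1}\subset I'$. These lifts and $I'$ generate an ideal which
contains $I_d$. We have $\Delta\tilde r-\square\tilde r=\hbar c$, where
$c$ has degree $d-1$ and vanishes in $A\otimes A$. Hence
$c\in I'\otimes\cF+\cF\otimes I'$. Putting $\hbar=1$ and
$q(z)=\rho_1(\tilde r)$, we conclude that
\[
\rho_2(\tilde r)=q(z_1)_1+q(z_2)_2 .
\]
The opposite order of the factors gives the same operator, so this
operator commutes with $R(z_1-z_2)$. Also, by (\ref{eq:2kappa}), the form
$V\otimes V\to\CC$ vanishes on the images of $x^{(2)}$ and $J^{(2)}(x)$
when $z_1=z_2+\kappa$. It follows that $q(z+\kappa)^t+q(z)=0$.

If $q_mz^m$ is the leading term of $q$, these two facts give
\[
q_m^t=-q_m,\qquad[\Omega,\;z_1^m(q_m)_1+z_2^m(q_m)_2]=0 .
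\]
For $m>0$ this would make $q_m$ a non-zero skew element of $\End_\fg V$,
which is impossible. So $q$ is constant and lies in $\fd$. We have thus
defined a map of $\fg$-modules $\psi:\fr_d\to\fd$, $r\mapsto q$. It kills
$[L_j,\fr_{d-j}]$ for $j\ge1$, because these elements have lifts in $I'$.

Put $M=L_d/\ker\psi$. It is an extension of $\fg u^d$ by
$\operatorname{im}\psi$, and
$\fg\oplus\fg u\oplus\dots\oplus\fg u^{d-1}\oplus M$ is a graded quotient
of $L$. The map $\phi(x,y)=[xu^{d-1},yu]$ sends $\fg\otimes\fg$ onto $M$.
Since $\fd/\fg$ is a trivial module, Lemma \ref{lem:top} applies. It gives
$\phi(e,\fg^\natural)=0$ if $d=2$ or $\fg=H(2k)$. If $\fg$ is basic and
$d\ge3$, the same holds because, for $y\in\fg^\natural$,
\[
2\phi(e,y)=[[hu,eu^{d-2}],yu]
=[hu,[eu^{d-2},yu]]-[eu^{d-2},[hu,yu]]=0 .
\]
Here the inner brackets have degree less than $d$, so they are computed in
$\fg[u]$.

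In all cases $\dim M^N=1$. Hence $\operatorname{im}\psi$ does not contain
$\fg$. But every non-zero submodule of
$\fd\subset\operatorname{Der}\fg$ contains $\fg$. So $\psi=0$, and
$\rho_1(\tilde r)=0$ for all $\hbar$ by homogeneity. This completes the
induction.

\emph{Step 3.} As $I$ is a coideal, all the $\rho_n$ factor through $A$.
Modulo $\hbar$ they are the maps (\ref{eq:ev}), so they are jointly
injective on $A$. They are also homogeneous. By Proposition \ref{prop:gr},
setting $\hbar=1$ therefore maps $A_d$ bijectively onto the part of $\cY$
of filtration degree at most $d$. This is an isomorphism of $A$ with the
Rees algebra of $\cY$. It respects the coproducts, which on both sides are
given by concatenation of tensor factors. It sends the chosen lifts of $x$
and $xu$ to elements independent of $A$, which proves the last assertion.
\finproof

\begin{theorem}\label{thm:main}
Let $\fg$ be any finite dimensional complex simple Lie superalgebra with
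an even non-degenerate invariant form, and let $R$ be the matrix
(\ref{eq:R}). Let $\cX$ be the Hopf superalgebra defined by
(\ref{eq:RTT}) and (\ref{eq:orth}).
\begin{enumerate}
\item The ideal $\cJ$ of $\cX$ is generated by central elements. It is
zero if $\fg$ is neither $psl(n|n)$ nor $H(2k)$.
\item The quotient $\cX/\cJ$ is a homogeneous quantisation of
$(\fg[u],\delta)$. In particular it has the PBW property
$\gr(\cX/\cJ)=U(\fg[u])$.
\item Up to isomorphism, it is the only homogeneous quantisation of
$(\fg[u],\delta)$.
\end{enumerate}
\end{theorem}
\proofof The first assertion follows from Proposition \ref{prop:central}
and Theorem \ref{thm:flat}. By Theorem \ref{thm:unique}, the other two
hold as soon as one homogeneous quantisation exists. Theorem
\ref{thm:flat} provides one, except for $psl(n|n)$ and $H(2k)$.

For these we use the Etingof--Kazhdan theorem \cite{EK}, in its super
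version \cite{Geer}. It quantises any Lie superbialgebra $\mathfrak a$ on
the space $S(\mathfrak a)[[\hbar]]$, with structure maps given by
universal expressions in the bracket and in $\hbar\delta$. For
$\mathfrak a=\fg[u]$ both of these have degree zero, so the structure maps
are homogeneous. As all degrees are non-negative, they restrict to
$S(\mathfrak a)[\hbar]$, which is then a homogeneous quantisation.
\finproof

\begin{definition}
The Yangian of $\fg$ is $Y(\fg)=\cX/\cJ$.
\end{definition}

\noindent\textbf{Remark:} By uniqueness, $Y(\fg)$ is Drinfel'd's Yangian
when $\fg$ is a Lie algebra, and it is the algebra of \cite{AACFR} when
$\fg=osp(M|2n)$. Homogeneous quantisations built from different Dynkin
diagrams of $\fg$ are isomorphic as Hopf superalgebras.

\section{Universal $R$-matrix and other representations\label{sect:universal}}

We write $x$ and $J(x)$ for the generators of $Y(\fg)$ given by
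Proposition \ref{prop:gr}. Shifting all the $z_i$ by $c$ defines a Hopf
automorphism $\tau_c$, which fixes $x$ and sends $J(x)$ to $J(x)+cx$.

\begin{theorem}\label{thm:univ}
There is a series $\cR(u)\in(Y(\fg)\otimes Y(\fg))[[u^{-1}]]$, with first
terms given by (\ref{eq:exp}), which satisfies the Yang--Baxter equation
and
\begin{gather*}
(1\otimes\Delta)\cR=\cR_{12}\cR_{13},\qquad
(\Delta\otimes1)\cR=\cR_{23}\cR_{13},\qquad
(\tau_c\otimes\tau_{c'})\cR(u)=\cR(u+c-c'),\\
\cR(u)\;(\tau_u\otimes1)\Delta^{op}(a)=(\tau_u\otimes1)\Delta(a)\;\cR(u)
\qquad(a\in Y(\fg)).
\end{gather*}
\end{theorem}
\proofof Label the factors of $V^{\otimes n}\otimes V^{\otimes m}$ by
$1,\dots,n,1',\dots,m'$, with variables $z_i$ and $w_j$. Let
$\cR^{n,m}(u)$ be the product of the $\bar R_{ij'}(u+z_i-w_j)$ which
carries the order $(1',\dots,m',1,\dots,n)$ to
$(1,\dots,n,1',\dots,m')$. Grouping the factors in two ways, and using
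unitarity for the second, we get
\[
\cR^{n,m}(u)=\pi_m\big(T_n(u+z_n)\cdots T_1(u+z_1)\big)
=\pi_n\big(T_{1'}(w_1-u)^{-1}\cdots T_{m'}(w_m-u)^{-1}\big).
\]
Let $Y^{[l]}$ be the finite dimensional span of the products of entries of
$T_{(r_1)},\dots,T_{(r_s)}$ with $\sum r_i\le l$, and let $\cR^{n,m}_l$ be
the coefficient of $u^{-l}$. The two expressions provide elements
\[
a_n\in(\End V^{\otimes n})[z]\otimes Y^{[l]},\qquad
b_m\in Y^{[l]}\otimes(\End V^{\otimes m})[w],
\]
such that $(1\otimes\pi_m)a_n=\cR_l^{n,m}=(\pi_n\otimes1)b_m$ for all
$n,m$.

Finitely many $\pi_m$ are jointly injective on $Y^{[l]}$. Choose a linear
left inverse of their sum, and apply it to the second factor of the
corresponding $b_m$. This gives $\cR_l\in Y^{[l]}\otimes Y^{[l]}$ with
$(\pi_n\otimes1)\cR_l=a_n$ for all $n$. So $\cR(u)=\sum\cR_lu^{-l}$ has
images $\cR^{n,m}(u)$. All the stated properties may now be checked on
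these images. There they follow from the definition of $\cR^{n,m}$,
Proposition \ref{prop:inter} and Theorem \ref{thm:YBE}. \finproof

The last result shows that any non-trivial module can take the place of
$V$. For Lie algebras it is contained in \cite{Wen}.

\begin{theorem}
Let $(V',\rho)$ be a finite dimensional $Y(\fg)$-module on which $\fg$
acts non-trivially, and let $R'(u)=(\rho\otimes\rho)\cR(u)$. Then
$T(u)\mapsto(\rho\otimes1)\cR(u)$ defines a surjection of Hopf
superalgebras $\Phi:\cU(R')\to Y(\fg)$, whose kernel is generated by
central elements.
\end{theorem}
\proofof By Theorem \ref{thm:univ}, $\Phi$ is a morphism of bialgebras.
Since $\rho$ is injective on $\fg$, the expansion (\ref{eq:exp}) shows
that the images of the entries of $T_{(1)}$ span $\fg$, and that those of
$T_{(2)}$ span $J(\fg)$ modulo $U(\fg)$. So $\Phi$ is onto. The
homomorphism $\rho\,\tau_z\,\Phi$ sends $T_0(u)$ to $R'_{01}(u-z)$, and
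Proposition \ref{prop:central} applies. \finproof

\end{document}
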